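\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Square-root bound and reversal of asymmetry in superradiant scattering at oblique incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze superradiant Rayleigh scattering from an elongated Bose-Einstein condensate pumped at an angle $\theta$ to its axis. Light propagation, depletion and all momentum orders are retained, while the atomic envelopes are taken at rest. We prove that the number of photons emitted per atom grows at most as the square root of the pulse duration, up to a logarithm. Apart from a spontaneous-scattering term, the same bound holds for the $N$-atom quantum master equation. It follows that the angle does not fix the sign of the scattering asymmetry. In the Maxwell-Schr\"odinger model with a small seed and a large fluence, the end-fire mode running against the pump dominates at onset for every $0<\theta<90^\circ$. For a suitable longer pulse of the same fluence, the other mode dominates by more than a factor $\cot^{\beta}(\theta/2)$, for any given $\beta<1/2$. The sign also changes when the angle is scanned with a fixed strong pulse.
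\end{abstract}

\maketitle

\section{INTRODUCTION}

Superradiant Rayleigh scattering from a Bose-Einstein condensate (BEC) was first observed in 1999 \cite{inouye}. It has since been studied with short and long pulses \cite{schneble}, with longitudinal pumping \cite{hilliard,muller} and in ring cavities \cite{bux}. Its theory comprises spatially uniform models related to collective atomic recoil lasing \cite{moore,bonifacio2000,piovella2001,piovella2003}, Maxwell-Schr\"odinger equations with light propagation \cite{zobay2006,zobay2007}, and quantum treatments of the early stage \cite{buchmann}. The direction of collective emission remains a subject of experiments \cite{spahn}.

An elongated BEC scatters the pump into two opposite end-fire modes. Lu \emph{et al.} \cite{lu} showed that an oblique pump makes these modes unequal. With a weak pump at small angles, they saw recoil only from the mode running against the pump. With a stronger pump they found many orders due to the other mode, and their simulations showed that its field is largest at intermediate angles. Piovella \cite{piovella2012} treated oblique pumping in a ring cavity, without propagation. He found numerically that the mode with the smaller recoil can overtake the other one because it stays within the cavity linewidth. With propagation, analytical results are available for the undepleted stage \cite{zobay2006,buchmann}, whereas scattering into many orders has been studied numerically \cite{zobay2007,muller,lu}. To our knowledge, no law limiting the yield at long times has been derived, and it has not been settled whether the angle determines the sign of the asymmetry in free space.

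In this paper we answer both questions. We first reduce the problem at any angle to one function of two variables. We then prove that propagation limits the yield to the square root of the pulse duration, up to a logarithm. This contrasts with the uniform models, where weak pumping gives a regular train of bursts and hence linear growth \cite{piovella2001,zobay2007}. Finally we combine this bound with an estimate of the onset, and prove that the asymmetry takes both signs at every oblique angle.

\section{MODEL DESCRIPTION AND RESULTS}

A BEC of $N$ atoms of mass $M$ has length $L$ along $\hat{\bf z}$. A rectangular pump pulse of duration $T$ has wave vector ${\bf k}_l$, of modulus $k$, at an angle $0<\theta\le90^\circ$ to $\hat{\bf z}$. We call the end-fire mode along $+\hat{\bf z}$ co-propagating ($+$) and the other one counter-propagating ($-$). Emission into these modes gives the recoils $\hbar{\bf q}_\pm=\hbar({\bf k}_l\mp k\hat{\bf z})$. As noted in Ref.~\cite{piovella2012}, ${\bf q}_+\cdot{\bf q}_-=0$ at every angle. The side mode of momentum $\hbar(p_+{\bf q}_++p_-{\bf q}_-)$, with integer $p_\pm$, thus has energy $\hbar(\Omega_+p_+^2+\Omega_-p_-^2)$, where
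\begin{equation}
\Omega_+=4\omega_r\sin^2\frac\theta2,\qquad \Omega_-=4\omega_r\cos^2\frac\theta2,\qquad r\equiv\frac{\Omega_+}{\Omega_-}=\tan^2\frac\theta2 ,
\end{equation}
and $\omega_r=\hbar k^2/2M$. In the labels $(n,m)$ of Ref.~\cite{lu}, $p_\pm=(n\mp m)/2$.

We use the Maxwell-Schr\"odinger equations (6)--(8) of Ref.~\cite{lu} with one simplification: we omit the drift and dispersion of the slowly varying envelopes. This requires the atoms to cross only a small part of the cloud during the pulse. In that experiment one recoil velocity carries an atom about $1\,\mu$m during the longest pulse, and $L\simeq100\,\mu$m. Motion on the scale of the wavelength is fully retained through the recoil energies.

The total line density is then constant in time, and we label a position by the fraction $s\in[0,1]$ of atoms at smaller $z$. Let $\psi(s,t)$ be the normalized vector of side-mode amplitudes, including their free phases. Let $U_\pm$ be the unitary operator that raises $p_\pm$ by one. The equations read
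\begin{gather}
\partial_t\psi=\sum_\pm\Big[-i\Omega_\pm p_\pm^2+\Gamma\big(B_\pm^*U_\pm-B_\pm U_\pm^\dagger\big)\Big]\psi ,\label{ms}\\
B_+(s,t)=\int_0^s\av{U_+}_{s'}\,ds',\qquad B_-(s,t)=\int_s^1\av{U_-}_{s'}\,ds' .\label{fields}
\end{gather}
Here $B_\pm$ are the scaled end-fire fields, and $|B_\pm|\le1$. In terms of the coupling constant $g$ of Ref.~\cite{lu}, $\Gamma=g^2NL/c$. It is proportional to the pump intensity, so we call $\Phi=\Gamma T$ the fluence.

As in Refs.~\cite{zobay2006,lu}, both first orders receive the same seed, $\psi(s,0)\propto|0,0\rangle+\zeta|1,0\rangle+\zeta|0,1\rangle$ with $\zeta>0$. We measure it by $\epsilon=\av{U_\pm}_{t=0}=\zeta/(1+2\zeta^2)$. A seed of one atom corresponds to $\epsilon\simeq N^{-1/2}$. The numbers of photons emitted per atom, which we call yields, are
\begin{equation}
Y_+=\Gamma\int_0^T|B_+(1,t)|^2dt,\qquad Y_-=\Gamma\int_0^T|B_-(0,t)|^2dt .\label{yield}
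\end{equation}
Equations (\ref{ms}) and (\ref{fields}) give $\partial_t\av{p_\pm}_s=\pm\Gamma\partial_s|B_\pm|^2$. Hence $Y_\pm$ is also the increase of the mean order $p_\pm$, which can be read from a time-of-flight image.

\begin{proposition}\label{sep}
The field $B_\pm$ and the distribution of $p_\pm$ evolve independently of the opposite end-fire mode. There is a single function $0\le\eta\le1$, determined by the seed, such that
\begin{equation}
Y_\pm=\Phi\,\eta(\Phi,\Omega_\pm T)\label{eta}
\end{equation}
for every angle and density profile. In particular, $Y_+(\Gamma,T)=Y_-(\Gamma/r,\,rT)$.
\end{proposition}

This separation is elementary. It is known in the undepleted stage \cite{zobay2006} and is implicit in the uniform models \cite{bonifacio2000,piovella2003,piovella2012}. It shows that depletion by one end-fire mode does not change the gain of the other. It can also be tested directly. At $\theta=60^\circ$, the co-propagating yield equals the counter-propagating yield of a pulse three times more intense and three times shorter.

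Our main estimate concerns the fully nonlinear regime. Throughout, $C$ denotes a positive numerical constant, independent of all parameters, which may change from line to line.

\begin{theorem}\label{sqrt}
For all $\Gamma$, $T$, $\theta$ and $\epsilon$,
\begin{equation}
Y_\pm\le C\sqrt{\Gamma T\,\delta_\pm},\qquad
\delta_\pm=1+\Big[\frac{\Gamma}{\Omega_\pm}\ln\big(e+\Gamma\Omega_\pm T^2\big)\Big]^{1/2}.\label{main}
\end{equation}
For $\ell\ge0$, the fraction of atoms with $p_\pm\ge\ell$ is at most $C\exp[C\sqrt{\Gamma T/\delta_\pm}-\ell/(C\delta_\pm)]$. For the $N$-atom master equation (\ref{master}) below, started without a seed, Eq.~(\ref{main}) holds with the additional term $C\Gamma T/N$.
\end{theorem}

The additional term is of the order of ordinary spontaneous scattering into the mode. With $x=\Omega T$ and $X=\Phi x=\Gamma\Omega T^2$, Eq.~(\ref{main}) becomes
\begin{equation}
\eta(\Phi,x)\le C\Big\{\Phi^{-1/2}+\big[X^{-1}\ln(e+X)\big]^{1/4}\Big\}.\label{upper}
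\end{equation}
A large recoil frequency therefore forces a low efficiency, even though it makes the emission start early. The physical reason is that an atom is driven only by the atoms upstream of it, and resonantly only by those of similar momentum. Upstream atoms lag behind in momentum. As the distribution broadens, fewer atoms contribute to each resonance.

To state the consequences, define $\Lambda$ and $X_*$ by
\begin{equation}
\Lambda e^{\Lambda}=\frac1\epsilon,\qquad X_*=\frac{16\Lambda^3}{81\sqrt3},
\end{equation}
and put $c_0=81\sqrt3/(128\pi)$. For a one-atom seed, $\Lambda\sim\frac12\ln N$. In the following statements and their proofs, $\simeq$ means that the ratio of the two sides tends to one as $\epsilon\to0$. We first keep the angle fixed.

\begin{theorem}\label{rev}
Let $0<\theta<90^\circ$ and $0<\beta<1/2$. There is an exponent $K=K(\beta)$ such that, for sufficiently small $\epsilon$, pulses of any given fluence $\Phi\ge\Lambda^K$ have the following properties.

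(a) For the duration $T_1=X_*/(\Phi\Omega_-)$, the counter-propagating mode dominates:
\begin{equation}
Y_-\simeq c_0\Phi\Lambda^{-6},\qquad \frac{Y_+}{Y_-}\simeq r^{-4/3}\exp\big[-2(1-r^{1/3})\Lambda\big].\label{early}
\end{equation}

(b) For some duration $T_2$ with $T_1<T_2\le\Lambda^KT_1$, the co-propagating mode dominates:
\begin{equation}
Y_+\ge\Phi\Lambda^{-K}\ge1,\qquad \frac{Y_+}{Y_-}>\cot^\beta\frac\theta2 .\label{late}
\end{equation}
\end{theorem}

The reversal is thus macroscopic, with at least one photon per atom. For a one-atom seed it requires a fluence that is only a power of $\ln N$. We next keep the pulse fixed and vary the angle, as in Ref.~\cite{lu}.

\begin{theorem}\label{scan}
Fix $K\ge25$ and $0<\kappa<1$. Let $\epsilon\to0$, with pulses such that $\Gamma\ge\Lambda^7\omega_r$ and $\Lambda^{25}\le4\omega_r\Gamma T^2\le\Lambda^K$. Define $\theta_*$ by
\begin{equation}
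\sin^2\frac{\theta_*}2=\frac{X_*}{4\omega_r\Gamma T^2}.
\end{equation}
Then $Y_+/Y_-$ tends to zero at $\theta=\kappa\theta_*$, tends to infinity at $\theta=\theta_*$, and equals one at $\theta=90^\circ$. Moreover, $Y_+(\theta_*)$ exceeds both $Y_+(\kappa\theta_*)$ and $Y_+(90^\circ)$ by a diverging factor.
\end{theorem}

This proves, for the yield, the kind of maximum at an intermediate angle that the simulations of Ref.~\cite{lu} showed for the field. Theorems \ref{rev} and \ref{scan} are asymptotic, however. We have not optimized the constants or the powers of $\Lambda$, and the sufficient conditions lie far beyond the fluences $\Phi\approx20$--$70$ of that experiment. In an application of Theorem \ref{scan}, $\theta_*$ must also exceed the diffraction angle of the cloud, so that the side modes are distinct.

\section{THEORETICAL ANALYSIS AND PROOFS}

\emph{Separation of the two modes.} The generator in Eq.~(\ref{ms}) is a sum of two anti-Hermitian operators acting on different tensor factors. When $|\psi\rangle\langle\psi|$ is traced over $p_-$, the commutator with the second operator drops out. The reduced density matrix $\rho_s$ of $p_+$ therefore obeys the closed system
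\begin{equation}
\partial_t\rho_s=\big[-i\Omega p^2+\Gamma(B^*U-BU^\dagger),\rho_s\big],\qquad B(s,t)=\int_0^s\av{U}_{s'}\,ds' ,\label{one}
\end{equation}
with $\Omega=\Omega_+$. Tracing over $p_+$ and replacing $s$ by $1-s$ gives the same system with $\Omega=\Omega_-$. The initial state is the same in both cases. It is independent of $s$, is supported on $p\in\{0,1\}$, and has $\av U=\epsilon$.

In the interaction picture, the right side of Eq.~(\ref{one}) is locally Lipschitz in the supremum over $s$ of the trace norm, and this norm is conserved. The solution is therefore unique and global. In the time $\tau=t/T$ it depends only on $\Phi$ and $x=\Omega T$. Proposition \ref{sep} follows, with
\begin{equation}
\eta=\int_0^1|B(1,\tau)|^2d\tau .
\end{equation}
The Dyson series converges factorially, and each order changes $p$ by at most one. All exponential moments of $p$ are thus finite, jointly continuous in $(s,t)$ and differentiable in $t$. This justifies the manipulations below.

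\smallskip
\emph{Proof of Theorem \ref{sqrt}.} We follow an exponential moment of $p$. We remove the nonresonant part of its growth by a correction of normal-form type (for the general method see, e.g., Ref.~\cite{shatah}), and control the rest by a comparison argument along the sample. Set
\begin{equation}
\lambda=\frac1{C_0\delta}\le1,\qquad \mu=\frac{\Gamma\lambda^2}{\Omega}\le\frac{1}{C_0^2\ln(e+X)},\qquad w_s=\av{e^{\lambda p}}_s ,\label{par}
\end{equation}
where the numerical constant $C_0\ge2$ is chosen below.

Consider two atoms at $s$ and $s'<s$ in the state $\rho_s\otimes\rho_{s'}$, and mark the quantities at $s'$ by a prime. The operator $S=U'^\dagger U$ raises $p$ and lowers $p'$. Since $[e^{\lambda p},U]=(e^\lambda-1)Ue^{\lambda p}$, Eq.~(\ref{one}) gives
\begin{equation}
\partial_tw_s=2\Gamma(e^\lambda-1)\,{\rm Re}\int_0^s\av{Se^{\lambda p}}\,ds' .\label{wdot}
\end{equation}
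For any operator $O$ of the pair,
\begin{equation}
\partial_t\av O=i\Omega\av{[p^2+p'^2,O]}+\Gamma\av{[O,\,B^*U-BU^\dagger+B'^*U'-B'U'^\dagger]} .\label{pair}
\end{equation}
Introduce the following functions of $p$ and $p'$:
\begin{equation}
y=\lambda(p-p'+1),\qquad f=\frac{y\,e^{\lambda p}}{1+y^2},\qquad h_1=\frac{e^{\lambda p}}{\sqrt{1+y^2}},\qquad h_2=\frac{e^{\lambda p}}{1+y^2}.
\end{equation}
Because $\lambda\le1$, a unit shift of $p$ or $p'$ changes $h_1$ and $h_2$ by a bounded factor. Let $V$ be a product of at most four shift operators, and let $F(p,p')$ satisfy $|F|\le h$, where $h$ is $h_1$ or $h_2$. The Cauchy-Schwarz inequality gives, in any state,
\begin{equation}
|\av{VF}|\le\av{VhV^\dagger}^{1/2}\av h^{1/2}\le C\av h .\label{cs}
\end{equation}
We also have $|f|\le h_1$ and $|\partial_pf|,|\partial_{p'}f|\le2\lambda h_1$. The first differences of $f$ are thus bounded by $C\lambda h_1$.

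Apply Eq.~(\ref{pair}) to $O=Sf$. The kinetic term is
\begin{equation}
i\Omega[p^2+p'^2,Sf]=2i\Omega\,S\,(p-p'+1)f=\frac{2i\Omega}{\lambda}\,S\,(e^{\lambda p}-h_2).
\end{equation}
All shifts commute with $S$. Each of the four remaining commutators is therefore a product of shifts and a first difference of $f$. For example, $[Sf,U]=SU[f(p+1,p')-f(p,p')]$. Using $|B|,|B'|\le1$ and Eq.~(\ref{cs}), we obtain
\begin{equation}
\Big|\partial_t\av{Sf}-\frac{2i\Omega}{\lambda}\av{S(e^{\lambda p}-h_2)}\Big|\le C\Gamma\lambda\av{h_1}.\label{Sf}
\end{equation}

Now define the corrected moment
\begin{equation}
W_s=w_s+\frac{\Gamma\lambda(e^\lambda-1)}{\Omega}\,{\rm Re}\int_0^si\av{Sf}\,ds' .\label{W}
\end{equation}
Equation (\ref{cs}), with $h_1\le e^{\lambda p}$ and $e^\lambda-1\le2\lambda$, gives $|W_s-w_s|\le C\mu w_s$. We fix $C_0$ so large that
\begin{equation}
\tfrac12w_s\le W_s\le\tfrac32w_s .\label{equiv}
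\end{equation}
In $\partial_tW_s$, the terms $\av{Se^{\lambda p}}$ from Eqs.~(\ref{wdot}) and (\ref{Sf}) cancel. What remains satisfies
\begin{equation}
\partial_tW_s\le C\Gamma\lambda\int_0^s\av{h_2+\mu h_1}\,ds' .\label{Wdot}
\end{equation}
Pairs with very different momenta are now suppressed.

To close this inequality, put $z=\lambda(p-p')\le y$. Then
\begin{equation}
\frac1{\sqrt{1+y^2}}\le e\int_0^1e^{-\alpha z}d\alpha,\qquad
\frac1{1+y^2}\le2e\int_0^1\alpha\,e^{-\alpha z}d\alpha .
\end{equation}
For $z\le1$ both right sides are at least one. For $z>1$ it suffices to integrate over $\alpha<1/z$. H\"older's inequality gives $\av{e^{\lambda p}e^{-\alpha z}}\le w_s^{1-\alpha}w_{s'}^{\alpha}$. With Eqs.~(\ref{equiv}) and (\ref{Wdot}) we arrive at
\begin{equation}
\partial_t\ln W_s\le C_1\Gamma\lambda\int_0^1d\alpha\,(\alpha+\mu)\int_0^s\Big(\frac{W_{s'}}{W_s}\Big)^{\alpha}ds' ,\label{closed}
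\end{equation}
where $C_1$ is a numerical constant.

Let $a=\max\{1,\sqrt{\Phi\lambda}\}$ and $b=3C_1\Gamma\lambda/a$. Since $\Phi\lambda\le\Phi\sqrt{\Omega/\Gamma}=\sqrt X$, Eq.~(\ref{par}) implies $\mu(1+\ln a)\le1$. We claim that
\begin{equation}
\ln W_s(t)<2+as+bt\qquad(0\le s\le1,\ 0\le t\le T).\label{barrier}
\end{equation}
This holds at $t=0$, where $W_s\le3e/2$. Suppose that equality is first reached at time $t$, at the point $s$. Then $\partial_t\ln W_s\ge b$ there. Also $W_{s'}/W_s\le e^{-a(s-s')}$, which is useful because light propagation restricts the integral in Eq.~(\ref{closed}) to $s'<s$. Hence
\begin{equation}
\partial_t\ln W_s\le C_1\Gamma\lambda\int_0^1(\alpha+\mu)\min\Big\{1,\frac1{a\alpha}\Big\}d\alpha
\le C_1\Gamma\lambda\,\frac{1+\mu(1+\ln a)}{a}<b .
\end{equation}
This contradiction proves Eq.~(\ref{barrier}).

As $bT\le3C_1a$, we conclude that
\begin{equation}
\ln w_s(T)\le C\big(1+\sqrt{\Phi\lambda}\big).\label{moment}
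\end{equation}
Markov's inequality gives the stated bound on the high orders. Jensen's inequality and $\av p_{t=0}\ge0$ give $Y\le C(1/\lambda+\sqrt{\Phi/\lambda})$, which is Eq.~(\ref{main}) if $\Phi\lambda\ge1$. If $\Phi\lambda<1$, Eq.~(\ref{main}) follows from $Y\le\Phi\le\sqrt{\Phi/\lambda}$.

\smallskip
\emph{Quantum fluctuations.} For quantized end-fire modes, the atoms form a cascaded open system \cite{gardiner,carmichael}. The generators of the two modes again act on different tensor factors. For one mode, number the atoms along the direction of the light and put $\gamma=\Gamma/N$. The master equation, written for an observable $O$, is
\begin{equation}
\partial_t\av O=i\Omega\sum_j\av{[p_j^2,O]}+\gamma\sum_j\av{U_j^\dagger[O,U_j]}
+\gamma\sum_{l<j}\av{U_l^\dagger[O,U_j]+[U_j^\dagger,O]U_l}.\label{master}
\end{equation}
Its Hartree form at large $N$ is Eq.~(\ref{one}). Initially all $p_j=0$. The photon flux is $\gamma\av{|\sum_jU_j|^2}=\partial_t\sum_j\av{p_j}$, so $Y=N^{-1}\sum_j\av{p_j}\le\Phi$. Exponential moments are finite by the Dyson series, as before.

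We repeat the proof with $s=j/N$, and with $\int_0^sds'$ replaced by $N^{-1}\sum_{l<j}$. Three points need checking. First, Eq.~(\ref{wdot}) acquires the term $\gamma(e^\lambda-1)w_s$. Second, for $O=Sf$ the last two sums of Eq.~(\ref{master}) contain at most $4N$ nonzero commutators. Each gives $\gamma$ times a product of four shifts and a first difference of $f$, possibly with shifted arguments. Equation (\ref{Sf}) therefore still holds. Third, Eq.~(\ref{cs}) and H\"older's inequality are valid for correlated states, and
\[
\frac1N\sum_{l<j}e^{-a\alpha(j-l)/N}\le\min\Big\{1,\frac1{a\alpha}\Big\}.
\]
The only change is thus a term $4\gamma\lambda$ on the right of Eq.~(\ref{closed}). Adding it to $b$ adds $4\gamma T$ to the bound on $Y$. This completes the proof of Theorem \ref{sqrt}.

\smallskip
\emph{Onset of the emission.} We return to Eq.~(\ref{one}). To prove a reversal we need a lower bound on $\eta$. The linearized equations for a strong pulse have the gain exponent \cite{zobay2006}
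\begin{equation}
G=\frac{3\sqrt3}{2}\Big(\frac X2\Big)^{1/3},
\end{equation}
which is also known from free-electron lasers \cite{maroli}. Note that $G=\Lambda$ at $X=X_*$. We control the nonlinear error by a continuity argument of the kind used in instability theory \cite{guo}.

\begin{lemma}\label{onset}
There is a numerical constant $G_0$ such that, uniformly for $G_0\le G\le\Lambda$ and $x\le G^{-2}$, the nonlinear solution satisfies
\begin{equation}
\eta=c_0\,\epsilon^2G^{-4}e^{2G}\big[1+O(G^{-1/2})\big].\label{gain}
\end{equation}
\end{lemma}

To prove this, use the time $\tau\in[0,1]$ and write $\J F(\tau)=\int_0^\tau F$. At fixed $s$, the Heisenberg operators $U(\tau)$ and $v(\tau)=x[2p(\tau)+1]$ obey
\begin{equation}
\dot U=iUv,\qquad v=v_0+u,\qquad u=2X\J\big(B^*U+BU^\dagger\big),
\end{equation}
where $v_0=v(0)$. With $U_0(\tau)=U(0)e^{iv_0\tau}$, this gives
\begin{equation}
U(\tau)=U_0(\tau)+i\int_0^\tau U(\tau_1)u(\tau_1)e^{iv_0(\tau-\tau_1)}d\tau_1 .\label{duh}
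\end{equation}
Define the nondecreasing function $D=4X\J^2|B|$. In operator norm, $\|u\|\le\dot D$ and $\|U-U_0\|\le D$. If $u_0$ denotes $u$ with $U$ replaced by $U_0$, then $\|u-u_0\|\le D\dot D$. Replacing $Uu$ by $U_0u_0$ in Eq.~(\ref{duh}) thus causes an error of at most $\J(2D\dot D)=D^2$.

We make this replacement and take the expectation in the initial state, which is supported on $p\in\{0,1\}$. The first term gives $\epsilon e^{ix\tau}$. The term containing $B^*$ raises $p$ by two, so its expectation vanishes. The term containing $B$ gives
\[
2iX\int_0^\tau\! d\tau_1\int_0^{\tau_1}\! d\tau_2\,B(\tau_2)\,\big\langle e^{ix[(2p-1)(\tau_1-\tau_2)+(2p+1)(\tau-\tau_1)]}\big\rangle ,
\]
in which the phase is at most $3x$ in modulus. Since $\partial_sB=\av U$, we have
\begin{equation}
\partial_sB=\epsilon+2iX\J^2B+R,\qquad |R|\le\epsilon x+\tfrac32xD+D^2,\qquad B(0,\tau)=0 .\label{Beq}
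\end{equation}

Put $\sigma=2G/3$ and $\|F\|_\sigma^2=\int_0^1e^{-2\sigma\tau}|F|^2d\tau$. The Laplace transform and Plancherel's theorem give, for $s\ge0$,
\begin{equation}
\|e^{2iXs\J^2}\|_\sigma\le\sup_{\omega\in\mathbb R}\exp\Big[s\,{\rm Re}\frac{2iX}{(\sigma+i\omega)^2}\Big]
=\exp\frac{3\sqrt3Xs}{4\sigma^2}=e^{Gs/3}.\label{semi}
\end{equation}
The Young and Cauchy-Schwarz inequalities give $\|\J F\|_\sigma\le\|F\|_\sigma/\sigma$ and $\sup|\J F|\le e^\sigma\|F\|_\sigma/\sqrt{2\sigma}$. As $X\le G^3$, it follows that $\|D\|_\sigma\le CG\|B\|_\sigma$ and $\sup D\le CG^{3/2}e^\sigma\|B\|_\sigma$. Also $\|1\|_\sigma\le G^{-1/2}$. Therefore
\begin{equation}
\|R\|_\sigma\le C\big(\epsilon xG^{-1/2}+xG\|B\|_\sigma+G^{5/2}e^{2G/3}\|B\|_\sigma^2\big).\label{R}
\end{equation}

Let $B_{\rm lin}$ solve Eq.~(\ref{Beq}) with $R=0$. By Eq.~(\ref{semi}), $\|B_{\rm lin}(s)\|_\sigma\le3\epsilon G^{-3/2}e^{Gs/3}$. Suppose that $\|B(s')\|_\sigma\le4\epsilon G^{-3/2}e^{Gs'/3}$ for all $s'\le s$. Duhamel's formula and Eq.~(\ref{R}) then give
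\begin{equation}
\|B(s)-B_{\rm lin}(s)\|_\sigma\le C\epsilon\,e^{Gs/3}\big(xG^{-1/2}+\epsilon e^GG^{-3/2}\big)\le C\epsilon\,G^{-5/2}e^{Gs/3}.\label{diff}
\end{equation}
The last step uses $x\le G^{-2}$ and $\epsilon Ge^G\le1$, the latter being equivalent to $G\le\Lambda$. For large $G_0$, Eq.~(\ref{diff}) strictly improves the supposed bound. By continuity it therefore holds up to $s=1$. In the unweighted norm of $L^2[0,1]$, $B(1)$ and $B_{\rm lin}(1)$ thus differ by at most $C\epsilon G^{-5/2}e^G$.

It remains to evaluate the linear solution,
\begin{equation}
B_{\rm lin}(1,\tau)=\epsilon\sum_{j\ge0}\frac{(2iX\tau^2)^j}{(j+1)!\,(2j)!}=\epsilon\;{}_0F_2\big(;2,\tfrac12;\,iX\tau^2/2\big).
\end{equation}
For $|z|\to\infty$ with $\arg z=\pi/2$, one has \cite{dlmf}
\begin{equation}
{}_0F_2\big(;2,\tfrac12;z\big)=(12\pi z)^{-1/2}\,e^{3z^{1/3}}\big[1+O(|z|^{-1/3})\big].
\end{equation}
Thus $|B_{\rm lin}(1,\tau)|^2=\epsilon^2(6\pi X\tau^2)^{-1}e^{2G\tau^{2/3}}[1+O(1/G)]$ for $\tau\ge1/2$, and the interval $\tau<1/2$ contributes exponentially less. The integral over $\tau$ is dominated by the end point:
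\begin{equation}
\int_0^1|B_{\rm lin}(1,\tau)|^2d\tau=\frac{\epsilon^2e^{2G}}{8\pi XG}\big[1+O(1/G)\big]=c_0\epsilon^2G^{-4}e^{2G}\big[1+O(1/G)\big].
\end{equation}
The norm of $B_{\rm lin}(1)$ is of order $\epsilon G^{-2}e^G$, so the nonlinear correction is of relative order $G^{-1/2}$. This proves Lemma \ref{onset}.

\smallskip
\emph{Proof of Theorem \ref{rev}.} Put $\beta'=(\beta+\frac12)/2$, $K_1=1+14/(\beta'-\beta)$ and $K=K_1+14$. Let $x_*=X_*/\Phi$, so that $x_*\le\Lambda^{-2}$. At $T=T_1$ the counter-propagating mode has $x=x_*$ and $G=\Lambda$. The co-propagating mode has $x=rx_*$ and $G=r^{1/3}\Lambda$. Lemma \ref{onset} applies to both and gives Eq.~(\ref{early}).

For part (b), consider the sequence $\eta_j=\eta(\Phi,r^{-j}x_*)$, which starts from $\eta_0\simeq c_0\Lambda^{-6}$. By Proposition \ref{sep}, a pulse of fluence $\Phi$ and duration $r^{-j-1}T_1$ has
\begin{equation}
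Y_+=\Phi\eta_j,\qquad Y_-=\Phi\eta_{j+1}.\label{chain}
\end{equation}
Let $\nu$ be the least integer with $r^{\nu(\beta'-\beta)/2}\le\Lambda^{-7}$. Once $\Lambda\ge1/r$, we have $r^{-\nu}\le\Lambda^{K_1}$, and hence $\Phi^{-1/2}\le\Lambda^{-7}r^{\nu/2}$. We apply Eq.~(\ref{upper}) with $X=r^{-\nu}X_*\ge r^{-\nu}$. Since $\beta'/2<1/4$, there is a constant $C_\beta$ such that
\begin{equation}
\eta_\nu\le C_\beta\big(\Phi^{-1/2}+r^{\nu\beta'/2}\big)\le2C_\beta\Lambda^{-7}r^{\nu\beta/2}<r^{\nu\beta/2}\eta_0
\end{equation}
for small $\epsilon$. There is consequently a first index $j<\nu$ with $\eta_{j+1}<r^{\beta/2}\eta_j$.

Take $T_2=r^{-j-1}T_1\le\Lambda^KT_1$. Equation (\ref{chain}) gives $Y_+/Y_->r^{-\beta/2}=\cot^\beta(\theta/2)$. Because $j$ is the first such index, $\eta_j\ge r^{j\beta/2}\eta_0\ge\Lambda^{-K_1}\eta_0\ge\Lambda^{-K}$. This proves Eq.~(\ref{late}).

\smallskip
\emph{Proof of Theorem \ref{scan}.} Write $X_0=4\omega_r\Gamma T^2$. The hypotheses give $\Phi^2=X_0\Gamma/(4\omega_r)\ge\Lambda^{32}/4$. At $\theta_*$ the co-propagating mode has $G=\Lambda$ and $x\le\Lambda^{-2}$, so $Y_+\simeq c_0\Phi\Lambda^{-6}$. At every angle the counter-propagating mode has $X\ge X_0/2$, and Eq.~(\ref{upper}) gives
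\begin{equation}
Y_-\le C\Phi\big[\Lambda^{-8}+\Lambda^{-25/4}(\ln\Lambda)^{1/4}\big]=o\big(\Phi\Lambda^{-6}\big).
\end{equation}
At $90^\circ$ we have $\Omega_+=\Omega_-$, so $Y_+=Y_-$. This proves the statements about $\theta_*$ and $90^\circ$.

At $\kappa\theta_*$ the co-propagating mode has $G\simeq\kappa^{2/3}\Lambda$. For small $\epsilon$, Lemma \ref{onset} gives $Y_+\le\Phi\exp[-(1-\kappa^{2/3})\Lambda]$. For the other mode, consider the time $t_1<T$ defined by $\Gamma\Omega_-t_1^2=X_*$. It satisfies $(\Omega_-t_1)^2\le4X_*\Lambda^{-7}\le\Lambda^{-4}$, so Lemma \ref{onset} applies to the pulse truncated at $t_1$. By Eq.~(\ref{yield}), the yield at fixed $\Gamma$ cannot decrease with time. Hence
\begin{equation}
Y_-\ge\tfrac12c_0\Gamma t_1\Lambda^{-6}\ge\tfrac12c_0\Phi\Lambda^{-6-K/2}.
\end{equation}
Thus $Y_+(\kappa\theta_*)$ is negligible compared with both $Y_-(\kappa\theta_*)$ and $Y_+(\theta_*)$, which completes the proof.

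\section{CONCLUSION}

We have given an analytical treatment of superradiant scattering at oblique incidence that includes depletion and all sequential orders. For envelopes at rest, the two end-fire modes sample one yield function at two recoil frequencies. Light propagation limits the yield to the square root of the pulse duration, up to a logarithm, and quantum fluctuations add only a spontaneous term to this bound. At large fluence the yield is therefore not monotonic in the recoil frequency. The mode with the larger recoil starts first, but at every oblique angle there are pulses for which the mode with the smaller recoil emits more. No cavity or unequal seeding is needed for this reversal.

We have not shown that the exponent $1/2$ is attained, and we have proved the reversal only for the seeded Maxwell-Schr\"odinger equations. Locating it at moderate fluence remains open. The relation $Y_+(\Gamma,T)=Y_-(\Gamma/r,rT)$ holds at any fluence, and suggests measuring the two yields against the pulse duration with the fluence held fixed.

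\begin{thebibliography}{99}
\bibitem{inouye} S. Inouye \emph{et al.}, Science \textbf{285}, 571 (1999).
\bibitem{schneble} D. Schneble \emph{et al.}, Science \textbf{300}, 475 (2003).
\bibitem{hilliard} A. Hilliard, F. Kaminski, R. le Targat, C. Olausson, E. S. Polzik, and J. H. M\"uller, Phys. Rev. A \textbf{78}, 051403(R) (2008).
\bibitem{muller} J. H. M\"uller, D. Witthaut, R. le Targat, J. J. Arlt, E. S. Polzik, and A. J. Hilliard, arXiv:1608.00425.
\bibitem{bux} S. Bux, C. Gnahm, R. A. W. Maier, C. Zimmermann, and Ph. W. Courteille, Phys. Rev. Lett. \textbf{106}, 203601 (2011).
\bibitem{moore} M. G. Moore and P. Meystre, Phys. Rev. Lett. \textbf{83}, 5202 (1999).
\bibitem{bonifacio2000} R. Bonifacio, B. W. J. McNeil, N. Piovella, and G. R. M. Robb, arXiv:cond-mat/0006135.
\bibitem{piovella2001} N. Piovella, M. Gatelli, and R. Bonifacio, Opt. Commun. \textbf{194}, 167 (2001).
\bibitem{piovella2003} N. Piovella, Laser Phys. \textbf{13}, 611 (2003).
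\bibitem{zobay2006} O. Zobay and G. M. Nikolopoulos, Phys. Rev. A \textbf{73}, 013620 (2006).
\bibitem{zobay2007} O. Zobay and G. M. Nikolopoulos, \emph{Sequential superradiant scattering from atomic Bose-Einstein condensates}, arXiv:cond-mat/0610225.
\bibitem{buchmann} L. F. Buchmann, G. M. Nikolopoulos, O. Zobay, and P. Lambropoulos, arXiv:1011.6103.
\bibitem{spahn} Y. Spahn, J. Hartmann, B. Saalfrank, M. Fleischhauer, T. Halfmann, and T. Peters, arXiv:2603.03028.
\bibitem{lu} B. Lu, X. Zhou, T. Vogt, Z. Fang, and X. Chen, Phys. Rev. A \textbf{83}, 033620 (2011); arXiv:1103.0599.
\bibitem{piovella2012} N. Piovella, \emph{Controlled generation of momentum states in a high-finesse ring cavity}, arXiv:1111.2906.
\bibitem{shatah} J. Shatah, Commun. Pure Appl. Math. \textbf{38}, 685 (1985).
\bibitem{gardiner} C. W. Gardiner, Phys. Rev. Lett. \textbf{70}, 2269 (1993).
\bibitem{carmichael} H. J. Carmichael, Phys. Rev. Lett. \textbf{70}, 2273 (1993).
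\bibitem{maroli} R. Bonifacio, C. Maroli, and N. Piovella, Opt. Commun. \textbf{68}, 369 (1988).
\bibitem{guo} Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. \textbf{48}, 861 (1995).
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Sec.~16.11; Wolfram Functions Site, formula 07.31.06.0035.01.
\end{thebibliography}

\end{document}
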